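\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\E{{\mathbb E}}
\def\bC{{\mathbf C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\fs{{\mathfrak s}}
\def\u{{\boldsymbol u}}
\def\w{{\boldsymbol w}}
\def\0{{\boldsymbol 0}}
\def\bbeta{{\boldsymbol\beta}}
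\def\ord{{\rm ord}}
\def\Ker{{\rm Ker}}
\def\rank{{\rm rank}}
\def\Res{{\rm Res}}
\def\GL{{\rm GL}}
\def\Lie{{\rm Lie}}
\def\Sym{{\rm Sym}}
\def\El{{\rm El}}

\title{Logarithmic $A$-hypergeometric series along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When functions on a curve are substituted for the variables of
$A$-hypergeometric series, new algebraic relations may appear among the series.
We prove that the differential Galois group over the powers and logarithms
is unchanged, provided that finitely many monomials have large degree on the
curve compared with its genus and its number of punctures.
The condition depends only on $A$, and not on the parameter.
It covers every curve $x=ct^{\w}$ with $\w$ outside finitely many hyperplanes.

The theorem holds uniformly for all local systems of bounded rank on the
complements of hypersurfaces of bounded degree in a torus.
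It extends the toric Bertini theorem of Fuchs, Mantova, and Zannier
from finite to arbitrary linear monodromy, and from cosets to curves of any genus.
\end{abstract}

\maketitle

\section{Introduction}

Many ordinary differential equations arise by restricting a hypergeometric
system in several variables to a curve.
On special curves the order drops, or the solutions satisfy relations
that do not hold in several variables.
The purpose of this paper is to locate such curves.

Fix an integer $d\times n$-matrix $A=(a_{ij})$ of rank $d$, and put
$L:=\Ker_\Z(A)$.
We always suppose that $A$ is homogeneous, that is,
$(1,\ldots,1)$ lies in its row space.
For $\bbeta\in\C^d$, the {\it $A$-hypergeometric system} $M_A(\bbeta)$
is defined by the operators
\begin{equation}
\partial^{\u_+}-\partial^{\u_-}\quad(\u\in L),\qquad
\sum_{j=1}^n a_{ij}x_j\partial_j-\beta_i\quad(i=1,\ldots,d),
\end{equation}
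where $\u_+$ and $\u_-$ are the positive and the negative part of $\u$.
It is regular holonomic \cite{Hotta}.

The construction of its solutions is now well understood.
Series for generic $\bbeta$ go back to Gel'fand, Zelevinsky, and Kapranov \cite{GZK}.
Saito, Sturmfels, and Takayama \cite{SST} showed that every generic weight $\w$
gives a basis of logarithmic series.
Saito \cite{Log} produced such series by perturbing an exponent along $L$.
Okuyama and Saito \cite{Log2}, \cite{Log3} developed this method
until it gave all logarithmic coefficients (see also \cite{Nakano}).
A series in the direction of $\w$ is ordered by the powers of $t$ on the curves
\begin{equation}
\label{eqn:monomial}
x=ct^\w=(c_1t^{w_1},\ldots,c_nt^{w_n})\qquad (c\in(\C^*)^n).
\end{equation}
This raises the question of how much of the system survives on one such curve,
or on an arbitrary one.

We show that all of it survives, apart from the relations among powers and
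logarithms of the variables, under a numerical condition.
Let $\varphi:Y\to(\C^*)^n$ be a morphism from a smooth affine curve.
Let $e(Y)$ be twice the genus of $Y$ plus the number of its punctures.
There is an integer $N$, depending only on $A$, such that
\begin{equation}
\label{eqn:condition}
\deg(x^\u\circ\varphi)\geq N e(Y)\qquad(\u\in L,\ 0<|\u|\leq N)
\end{equation}
implies, for every $\bbeta$, that $M_A(\bbeta)$ and its pull-back to $Y$ have the
same differential Galois group over the powers and logarithms
(Theorem \ref{thm:A}).
For the curves \eqref{eqn:monomial} it suffices that $\w$ avoids finitely many
hyperplanes, and $c$ is arbitrary.
The linear growth in $e(Y)$ cannot be improved.
This follows from a theorem on all local systems of bounded rank
(Theorem \ref{thm:main}), which applies equally to Picard--Fuchs systems.

The closest earlier results concern finite covers of a torus, that is, finite monodromy.
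Zannier \cite{Zannier} proved an irreducibility theorem over one-parameter subgroups.
Fuchs, Mantova, and Zannier \cite{FMZ} proved one over all cosets of subtori
outside finitely many subgroups.
For general curves, degree bounds linear in $e(Y)$ for curves on ramified covers were
obtained by Corvaja and Zannier \cite{CZ2} and by Guo, Nguyen, Sun, and Wang
\cite{GNSW}, under assumptions on the position of the branch divisor.
For one fixed variation of Hodge structure or connection, the subvarieties on which the
dimension of the monodromy group drops are studied through Ax--Schanuel theorems
\cite{BKU}, \cite{BCFN}.
Theorem \ref{thm:main} treats the whole group, including its components and its
unipotent radical, with one constant for all representations and all curves.
We do not use the results quoted in this paragraph.

The main step is Theorem \ref{thm:finite}.
It says that a function with few poles and of controlled degree, which satisfies a linear
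differential equation involving units of large degree, also satisfies one from which
these units have disappeared.
Its proof combines a rank count on a lattice with three known devices:
the Wronskians of Brownawell--Masser \cite{BM} and Voloch \cite{Voloch},
Steinmetz's treatment of moving coefficients \cite{Steinmetz},
and multiplication by many monomials as in Corvaja--Zannier \cite{CZ1}.
The use of an ultraproduct to separate large degrees from small ones is suggested in \cite{FMZ}.

The plan is the following.
In Section 2, we define the groups to be compared, and we start two examples,
which are continued in Section 6.
In Section 3, we choose bases of bounded degree for regular connections.
In Section 4, we estimate orders of Wronskians and prove Theorem \ref{thm:finite}.
In Section 5, we deduce that no new invariant vector appears on a curve.
The main results are stated and proved in Section 6.

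\section{Curves in a torus and monodromy}

In this section, we fix notation and express the Galois groups by monodromy.
For regular connections we refer to \cite{Deligne}.
We identify a regular connection with the monodromy representation of its
horizontal sections.

Let $T=(\C^*)^r$ with coordinates $z_1,\ldots,z_r$, and let $|\u|$ be the maximum norm.
For a nonzero $f\in\C[z]$, put $U=U_f:=T\setminus\{f=0\}$.
By a {\it curve} in $T$ we mean a morphism $\varphi:Y\to T$ from a smooth connected
affine curve.
Let $\overline Y$ be the smooth completion of $Y$, and put
$$
e(Y):=2\,{\rm genus}(\overline Y)+|\overline Y\setminus Y|,\qquad
Y^\circ:=\varphi^{-1}(U).
$$
For $g\in\C(Y)$, let $h(g)$ be its degree, which is the number of its poles counted with
multiplicity.
We say that $\varphi$ is {\it $N$-generic} if
$$
h(z^\u\circ\varphi)\geq Ne(Y)\qquad(\u\in\Z^r,\ 0<|\u|\leq N).
$$

Suppose that $Y^\circ\neq\emptyset$, and take a base point in $Y^\circ$ and its image in $U$.
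The maps $\pi_1(U)\to\pi_1(T)$ and $\pi_1(Y^\circ)\to\pi_1(Y)$ are surjective.
We denote their kernels by $\Pi(U)$ and $\Pi(Y^\circ)$.
Then $\varphi_*\Pi(Y^\circ)\subseteq\Pi(U)$.
For a representation $\rho:\pi_1(U)\to\GL(V)$ on a finite-dimensional complex vector space, put
\begin{equation}
\Gamma(\rho):=\overline{\rho(\Pi(U))},\qquad
\Gamma(\rho,\varphi):=\overline{\rho(\varphi_*\Pi(Y^\circ))},
\end{equation}
where the bars denote Zariski closures.
These groups do not change when $U$ is made smaller, as long as $Y^\circ$ contains the base point.
The group $\Gamma(\rho)$ is normal in $G(\rho):=\overline{\rho(\pi_1(U))}$,
and the quotient is commutative.

Let $\El$ be the field generated over $\C(z)$ by all $z^c$ $(c\in\C^r)$ and all $\log z_i$.
Let $\El_Y$ be the field generated over $\C(Y)$ by the pull-backs of these powers and logarithms.

\begin{proposition}
\label{prop:Galois}
Let $\cM$ be the regular connection with monodromy $\rho$.
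Its differential Galois group over $\El$ is $\Gamma(\rho)$.
The differential Galois group of $\varphi^*\cM$ over $\El_Y$ lies between
$\Gamma(\rho,\varphi)$ and $\Gamma(\rho)$.
\end{proposition}

\begin{proof}
The field $\El$ is the union of the solution fields of the regular connections $\cL$ on $T$.
It suffices to consider those $\cL$ whose monodromy $\tau$ contains a faithful
representation of $G(\rho)/\Gamma(\rho)$.
By Schlesinger's theorem, the Galois group of a regular connection is the Zariski closure of
its monodromy group.
Hence the Galois group of $\cM$ over the solution field of $\cL$ is the kernel of
$G(\rho\oplus\tau)\to G(\tau)$.
This kernel is $\Gamma(\rho)$ by the choice of $\tau$.
On $Y$ we obtain the intersection of this kernel with the closure of the image of
$\pi_1(Y^\circ)$, and it contains the image of $\Pi(Y^\circ)$.
\end{proof}

The following examples show two ways in which the group becomes smaller.

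\begin{example}[cf. Example 3.3 in \cite{Log}]
\label{running1-1}
Let
$$
A=\begin{pmatrix}
1&1&1&1&1\\ -1&1&1&-1&0\\ -1&-1&1&1&0
\end{pmatrix},\qquad
\bbeta=(a,0,0)^T\quad(a\notin\Z).
$$
The parameter is nonresonant, so $M_A(\bbeta)$ has irreducible monodromy
\cite{GKZ}, \cite{SW}. Its rank is $4$.
Put $z_1=x_1x_3/x_5^2$ and $z_2=x_2x_4/x_5^2$.
For the initial ideal $\langle\partial_1\partial_3,\partial_2\partial_4\rangle$,
the only fake exponent is $(0,0,0,0,a)^T$.
The logarithm-free series is $x_5^aF(z)$, where
$$
F(z_1,z_2)=\sum_{i,j\geq0}\frac{a(a-1)\cdots(a-2i-2j+1)}{i!^2\,j!^2}z_1^iz_2^j.
$$
On the diagonal we have
$$
F(t,t)={}_3F_2\left(-\tfrac a2,\tfrac{1-a}2,\tfrac12;1,1;16t\right),
$$
which satisfies an equation of order $3$.
Here the monomial $z_1/z_2$ has degree $0$.
\end{example}

\begin{example}
\label{running2-1}
Let $f=(z_1-1)(z_2-1)$, and let $\rho$ be the monodromy of
${}_2F_1(\frac12,\frac12;1;z_1)\,{}_2F_1(\frac12,\frac12;1;z_2)$.
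This comes from the $A$-hypergeometric system of the direct sum of two Gauss matrices.
The group $\Gamma(\rho)$ is the image of ${\rm SL}_2\times{\rm SL}_2$ in
$\GL(\C^2\otimes\C^2)$, and it is irreducible.

For an odd prime $p$, let $Y_p$ be the normalization of the closed curve in $T$ parametrized by
$(\lambda(\tau),\lambda(p\tau))$, where $\lambda$ is the modular lambda function.
The two Legendre families are isogenous over $Y_p$ up to a twist.
Hence $\rho$ is reducible on $Y_p$.
At two of the cusps, $(z_1,z_2)$ has the orders $(1,p)$ and $(p,1)$.
Thus every $z^\u$ with $\u\neq\0$ has degree at least $p-1$ on $Y_p$.
\end{example}

\section{Bases of regular connections}

In this section, we choose bases whose degrees are bounded independently of the monodromy.
The {\it Deligne extension} of a regular connection across a normal crossing divisor
is the locally free extension with logarithmic poles for which the eigenvalues of the residues
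have real parts in $[0,1)$.

\begin{lemma}
\label{lem:curve}
Put $S=\overline Y\setminus Y$ and $e=e(Y)$, and let $p\in S$.
Let $\cE$ be a vector bundle of rank $m$ on $\overline Y$ with a connection having
logarithmic poles along $S$.
Suppose that the eigenvalues of the residues have real parts in $[-1,1]$.
Put $l=(m+1)e$. Then
\begin{enumerate}
\item[\rm (1)] $\cE(lp)$ is generated by its global sections.
\item[\rm (2)] Every nonzero subsheaf of $\cE$ has slope at most $l$.
\item[\rm (3)] For a $\C(Y)$-basis consisting of global sections of $\cE(lp)$,
each entry of the connection matrix is a $1$-form with at most $(m+1)^2e$ poles, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF\subseteq\cE$ be a subbundle of rank $s$ that is stable under the connection.
Its degree is minus the sum of the traces of its residues, so $|\deg\cF|\leq se$.
If $\cF$ is generated by a line subbundle $\cL$, then
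$\sigma\mapsto\sigma\wedge\nabla\sigma\wedge\cdots\wedge\nabla^{s-1}\sigma$
defines a nonzero map
$$
\cL^{\otimes s}\longrightarrow\det\cF\otimes\Omega^1(\log S)^{\otimes s(s-1)/2}.
$$
Hence every line subbundle of $\cE$ has degree at most $me$.
The same holds for $\cE^\vee$.
By Serre duality, $H^1(\cE(lp-y))=0$ for all $y\in\overline Y$, which proves (1).
Statement (2) follows from (1) for $\cE^\vee$.

The exterior product of the basis in (3) is a section of $(\det\cE)(mlp)$,
so it has at most $me+ml$ zeros.
By Cramer's rule, the poles of the entries are bounded by these zeros and by $S$.
The only other possible contribution is the term $me$, which bounds $\deg\cE$ and is already counted.
This gives at most $me+ml+e=(m+1)^2e$ poles.
\end{proof}

We use the following boundedness theorem \cite[Theorem 3.3.7 and Lemma 1.7.6]{HL}.
Consider a family of polarized smooth projective varieties over a base of finite type.
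Consider the torsion-free sheaves $\cE$ on its fibers that have a given Hilbert polynomial,
and whose subsheaves have slopes below a given bound.
Then there is one $l\geq1$ such that all the $\cE(l)$ are generated by global sections.

\begin{lemma}
\label{lem:torus}
Given $r\geq1$, $\delta$, and $m$, there is a constant $\kappa$ with the following property.
Let $\deg f\leq\delta$, and let $\cM$ be a regular connection of rank $m$ on $U_f$.
Then $\cM$ has algebraic sections $\mu_1,\ldots,\mu_m$ such that
\begin{enumerate}
\item[\rm (1)] They form a basis outside a hypersurface of degree at most $\kappa$.
In this basis, the matrices of the $z_j\partial/\partial z_j$ have as entries quotients of
polynomials of degree at most $\kappa$.
\item[\rm (2)] Let $\varphi:Y\to T$ be a curve with $Y^\circ\neq\emptyset$.
Let $\cS$ be a regular connection on $Y$ with Deligne extension $\overline\cS$, and let
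$\psi:\varphi^*\cM\to\cS|_{Y^\circ}$ be horizontal.
Then, at each $v\in\overline Y$, the rational section $\psi(\mu_i)$ of $\overline\cS$ has a pole
of order at most $\kappa\sum_j|\ord_v(z_j\circ\varphi)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a birational morphism $X\to({\mathbb P}^1)^r$ from a smooth projective variety, which is an
isomorphism over $U_f$, such that $D=X\setminus U_f$ is a simple normal crossing divisor.
Let $B$ be the pull-back of $\sum_j(\{z_j=0\}+\{z_j=\infty\})$, and let $\cO(1)$ be very ample.
Since $B$ is big, $\cO(1)$ embeds in $\cO(bB)$ for some $b$.
By resolution over a generic point and Noetherian induction, the set of all $f$ is a finite
union of smooth connected varieties, over each of which these data form a smooth family with
relative normal crossings and constant $b$.
Such a family is locally trivial topologically.

Let $\cE$ be the Deligne extension of $\cM$ to $X$.
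We claim that only finitely many Hilbert polynomials occur.
Divide the variety of representations of $\pi_1(U_f)$ according to the number of positive real
eigenvalues, counted with multiplicity, of the monodromy around each component of $D$.
The parts are semialgebraic, so they have finitely many path components.
On each part the residues depend continuously on the representation, since they are given by
a logarithm with its cut along the positive real axis.
Hence the bundles $\cE$ form a continuous family there.
They also form a continuous family when $f$ moves and the representation is kept fixed.
The claim now follows from the Hirzebruch--Riemann--Roch theorem.

Apply Lemma \ref{lem:curve} (2) to the restriction of $\cE$ to a general intersection of
$r-1$ hyperplanes.
This bounds the slopes of the subsheaves of $\cE$.
By the boundedness theorem, $\cE(l)$ is generated by global sections for some
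$l=l(r,\delta,m)$.
Hence $\cE(lbB)$ has global sections $\mu_1,\ldots,\mu_m$ that form a $\C(z)$-basis.
The divisor of zeros of $\mu_1\wedge\cdots\wedge\mu_m$ has bounded degree.
By Cramer's rule, the entries of the connection matrix are logarithmic $1$-forms with
additional poles bounded by this divisor.
This proves (1).

For (2), extend $\varphi$ to $\overline\varphi:\overline Y\to X$.
The residue of $\overline\varphi^*\cE$ at $v$ is a combination, with coefficients in $\N$,
of commuting residues of $\cE$.
Hence its eigenvalues have nonnegative real parts.
By regularity $\psi$ is meromorphic.
Write $\psi=t^j\psi_0+\cdots$ with $\psi_0\neq0$ in a local coordinate $t$ at $v$. Then
$$
j\psi_0=\psi_0\,\Res_v(\overline\varphi^*\cE)-\Res_v(\overline\cS)\,\psi_0.
$$
Thus $j$ is a difference of two eigenvalues, and $j>-1$.
Therefore $\psi$ maps $\overline\varphi^*\cE$ into $\overline\cS$.
The multiplicity of $v$ in $\overline\varphi^*B$ is $\sum_j|\ord_v(z_j\circ\varphi)|$, and (2) follows.
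\end{proof}

\section{Orders of Wronskians}

In this section, we eliminate units of large degree from a linear differential equation.

Let $r\geq1$, and let $\varphi_\nu:Y_\nu\to T$ be a $\nu$-generic curve for $\nu=1,2,\ldots$.
Fix a nonprincipal ultrafilter on the set of indices.
The words ``almost all'' and the symbols $\lim$, $O$, $o$ refer to this ultrafilter.
Let $\F$ be the ultraproduct of the fields $\C(Y_\nu)$, and $\bC$ the ultrapower of $\C$.
We usually omit $\nu$.
Thus $e=e(Y)$ and $h(g)$ for $g\in\F$ are sequences of integers, and a set
$S\subseteq\overline Y$ is a sequence of finite sets.
We write $z_i\in\F$ for $z_i\circ\varphi$, and we put
$$
H:=\max_i h(z_i).
$$
We have $e=o(h(z^\u))$ for each $\u\in\Z^r\setminus\{\0\}$.

By the Riemann--Roch theorem, there is a nonconstant $t$ with $h(t)\leq e$.
Then $\sum_v|\ord_v(dt)|\leq5e$.
The derivation $\partial=d/dt$ of $\F$ has field of constants $\bC$, and
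\begin{equation}
\label{eqn:derivative}
\ord_v(\partial g)\geq\ord_v(g)-1-|\ord_v(dt)|,\qquad h(\partial g)\leq2h(g)+5e.
\end{equation}
Put $\xi_i:=\partial z_i/z_i$. Then $h(\xi_i)\leq6e$. Hence
$$
\K_0:=\{g\in\F\,|\,h(g)=O(e)\}\ \subseteq\ \K:=\{g\in\F\,|\,h(g)=o(H)\}
$$
are differential fields containing $\bC$ and all $\xi_i$.
The set of $\u$ with $z^\u\in\K$ is a proper saturated subgroup of $\Z^r$.
A fixed monomial change of coordinates alters $H$ only by a bounded factor.
So we may assume that, for some $k\geq1$,
\begin{equation}
\label{eqn:coordinates}
z^\u\in\K\iff u_1=\cdots=u_k=0.
\end{equation}
Put $z'=(z_1,\ldots,z_k)$ and $z''=(z_{k+1},\ldots,z_r)$.

\begin{lemma}
\label{lem:independent}
The elements $z_1,\ldots,z_r$ are algebraically independent over $\K_0$,
and $z_1,\ldots,z_k$ are algebraically independent over $\K$.
\end{lemma}

\begin{proof}
In either case, take a relation $\sum a_\u z^\u=0$ with the least number of terms.
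We may assume that $a_\0=1$.
Its derivative has fewer terms, so $\partial(a_\u z^\u)=0$ for all $\u$.
Then some $z^\u$ with $\u\neq\0$ belongs to the coefficient field, which is a contradiction.
\end{proof}

Thus the rational function fields $\bC(z)\subseteq\E:=\K(z')$ are subfields of $\F$.
In particular, for any sequence of hypersurfaces of bounded degree in $T$, almost all of our
curves are not contained in the corresponding hypersurface.

Let $\cD:=\K[\partial]$ be the ring of differential operators over $\K$.
It is an Ore domain.
Hence linear dependence in a left $\cD$-module is the same as linear dependence
after tensoring with the skew field of fractions of $\cD$.
We call $g\in\F$ {\it admissible} if $h(g)=O(H)$ and the number of distinct poles of $g$ is $o(H)$.

\begin{lemma}
\label{lem:Wronskian}
Let $g_1,\ldots,g_s$ and $g'_1,\ldots,g'_s$ be two $\cD$-linearly independent families of
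admissible elements.
Suppose that each $g'_i$ depends on $g_1,\ldots,g_s$ over $\cD$.
Let $S$ contain all their poles, and let $|S|=o(H)$. Then
$$
\lim\frac1H\sum_{v\in S}\max\{\ord_v(g_1\cdots g_s),\,\ord_v(g'_1\cdots g'_s)\}\leq0.
$$
\end{lemma}

\begin{proof}
Let $M_v$ denote the maximum in the statement.
Write $Q_ig'_i=\sum_jQ_{ij}g_j$ with $Q_i,Q_{ij}\in\cD$ and $Q_i\neq0$.
Let $a_1,\ldots,a_p\in\K$ be the coefficients of these operators.
Enlarging $S$ does not decrease the sum.
So we may assume that $S$ contains the poles of the $a_i$ and the zeros and poles of $dt$.

Let $\cR_l\subseteq\cD$ be the $\bC$-span of the products of at most $l$ of the
operators $Q_i,Q_{ij}$, and put $r_l:=\dim_\bC\cR_l$.
For some constant $c$, the space $\cR_l$ lies in the span of the operators
$$
\Bigl(\prod_{i,j}(\partial^ja_i)^{m_{ij}}\Bigr)\partial^{m_0},\qquad
m_0+\sum_{i,j}(j+1)m_{ij}\leq cl.
$$
By the growth of the partition function, their number is at most $\exp(c'\sqrt l)$. Hence
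\begin{equation}
\label{eqn:growth}
\inf_l\,r_{l+1}/r_l=1.
\end{equation}

Fix $l$. The space $\bigoplus_j\cR_{l+1}g_j$ has dimension $sr_{l+1}$ over $\bC$.
Let $W$ be the Wronskian of a basis.
It is nonzero, and a change of basis multiplies it by an element of $\bC^*$.
Since $W$ has no pole outside $S$, we have $\sum_{v\in S}\ord_vW\leq0$.

The space contains $\bigoplus_i\cR_lg_i$ and $\bigoplus_i\cR_lQ_ig'_i$,
and each summand here has dimension $r_l$.
By \eqref{eqn:derivative}, a fixed element of $\cD$ lowers the order at $v$ by at most $c_v$,
where $\sum_{v\in S}c_v=o(H)$.
Compute $W$ twice, by extending bases of the summands of the first subspace and of the second.
We obtain
$$
\ord_vW\geq r_lM_v+s(r_{l+1}-r_l)\min_j\ord_v(g_j)-c'_v\qquad(v\in S),
$$
where $\sum_{v\in S}c'_v=o(H)$. Summing over $S$, we have
$$
\sum_{v\in S}M_v\leq s\Bigl(\frac{r_{l+1}}{r_l}-1\Bigr)\sum_jh(g_j)+o(H).
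$$
Divide by $H$, take the limit, and then use \eqref{eqn:growth}.
\end{proof}

\begin{theorem}
\label{thm:finite}
Let $g\in\F$ be admissible.
If $g$ is annihilated by a nonzero element of $\E[\partial]$, then it is annihilated by a
nonzero element of $\K[\partial]$.
\end{theorem}

\begin{proof}
Suppose that no nonzero element of $\cD$ annihilates $g$.
We identify $\u\in\Z^k$ with the element $z^\u g$ of the left $\cD$-module $\F$.
In this way we speak of dependence, bases, and ranks for subsets of $\Z^k$.
Since $z^\u\cD z^{-\u}=\cD$, these notions are invariant under translations.
Each point has rank $1$.
Clear the denominators in the given equation and collect the monomials in $z'$.
This shows that some finite subset of $\Z^k$ is dependent.
Let $C$ be a minimal one.
In every translate of $C$, each point depends on the others.

For $v\in\overline Y$, put $\w_v:=(\ord_vz_1,\ldots,\ord_vz_k)$. Then $\sum_v\w_v=\0$.
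Define a seminorm on $\R^k$ by
$$
\|\u\|:=\lim\frac1{2H}\sum_v|\w_v\cdot\u|.
$$
For $\u\in\Z^k\setminus\{\0\}$ we have $\|\u\|=\lim h(z^\u)/H>0$ by \eqref{eqn:coordinates}.
A real vector space is not a countable union of proper subspaces.
Hence there is a linear form $\lambda$ on $\R^k$ that vanishes on the null space of the
seminorm and at no point of $\Z^k\setminus\{\0\}$.
We scale it so that $|\lambda(\u)|\leq\|\u\|$.
Choose $\eta,b>0$ such that
$$
\eta|\u|\leq|\lambda(\u)|\leq b\qquad(\u\in C-C).
$$
For large $R$, consider the finite set
$$
B:=\{\u\in\Z^k\,|\,|\lambda(\u)|+\eta|\u|\leq R\},\qquad s:=\rank\,B.
$$
We shall find two bases of $B$ whose barycenters are far apart.

Let $\u\in B$ satisfy $\lambda(\u)\leq-b$.
Translate $C$ so that its point with the least value of $\lambda$ becomes $\u$.
The other points have the form $\u+\u'$ with $0<\eta|\u'|\leq\lambda(\u')\leq b$.
They belong to $B$, since
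$$
|\lambda(\u+\u')|+\eta|\u+\u'|\leq|\lambda(\u)|-\lambda(\u')+\eta|\u|+\eta|\u'|\leq R.
$$
Thus $\u$ depends on points of $B$ with larger values of $\lambda$.
By descending induction, $B^+:=B\cap\{\lambda>-b\}$ spans $B$.
In the same way, $B^-:=B\cap\{\lambda<b\}$ spans $B$.

The bounded body $\{|\lambda|+\eta|\cdot|\leq1\}$ contains an open cube on which $\lambda\geq c$
for some $c>0$.
Let $B'\subseteq B^+$ be the set of lattice points in the dilation of this cube by $R$.
Then $B$ is covered by $J$ lattice translates of $B'$, where $J$ does not depend on $R$.
Hence $\rank\,B'\geq s/J$.
Extend a basis of $B'$ to a basis $I^+\subseteq B^+$ of $B$,
and take any basis $I^-\subseteq B^-$ of $B$.
Let $\sigma^\pm$ be the sum of the points of $I^\pm$, and put $\sigma=\sigma^+-\sigma^-$. Then
\begin{equation}
\label{eqn:lower}
\|\sigma\|\geq\lambda(\sigma)\geq s\,(cR/J-2b).
\end{equation}

Let $S$ consist of $\overline Y\setminus Y$ and the poles of $g$.
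Apply Lemma \ref{lem:Wronskian} to the bases $I^+$ and $I^-$.
The sum in the lemma is
$$
\sum_{v\in S}\max\{\w_v\cdot\sigma^+,\,\w_v\cdot\sigma^-\}+s\sum_{v\in S}\ord_v(g)
\geq h(z^\sigma)-s\,h(g).
$$
Hence $\|\sigma\|\leq s\lim h(g)/H$.
This contradicts \eqref{eqn:lower} when $R$ is large.
\end{proof}

\section{Invariant vectors}

In this section, we compare the vectors fixed by $\Pi(U)$ with those fixed by $\Pi(Y^\circ)$.
We keep the notation of Section 4, and we put $\theta_j=z_j\partial/\partial z_j$.

We consider finite-dimensional differential modules over $K(z')$ in two cases:
\begin{enumerate}
\item[\rm (a)] $K=\K$, with the derivation $\partial$;
\item[\rm (b)] $K=\bC(z'')$, with the commuting derivations $\theta_1,\ldots,\theta_r$.
\end{enumerate}
In both cases, an element is called {\it finite} if it belongs to a finite-dimensional
$K$-subspace that is stable under the derivations.

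\begin{lemma}
\label{lem:dual}
If a module is spanned by finite elements, then so are its submodules and its dual.
\end{lemma}

\begin{proof}
If $P$ is a stable $K$-subspace, then so is $z^\u P$.
Hence the finite elements form a $K[z']$-module.
Suppose that they span $M$.
Then every element of $M$ becomes finite after multiplication by a nonzero polynomial.
This proves the assertion for submodules.
Moreover $M$ is a quotient of $K(z')\otimes_KP$ for a stable $P$ of finite dimension.
Hence $M^\vee$ is a submodule of $K(z')\otimes_KP^\vee$.
\end{proof}

A module $\cM$ of type (b) gives a module $\cM_\E:=\E\otimes_{\bC(z)}\cM$ of type (a) by
$$
\partial(a\otimes\mu)=\partial a\otimes\mu+\sum_{j=1}^r\xi_ja\otimes\theta_j\mu.
$$

\begin{lemma}
\label{lem:descent}
Let $M$ be a quotient of $\cM_\E$ that is spanned by finite elements.
Then there is a submodule $\cM_0\subseteq\cM$, mapping to zero in $M$, such that
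$\cM/\cM_0$ is spanned by finite elements.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:independent}, $\theta_1,\ldots,\theta_k$ extend to $\K$-linear
derivations of $\E$, and so they act on $\cM^\vee_\E$.
They commute with $\partial$, because $\xi_j\in\K$ and $\cM$ is integrable.
Hence they commute with $\cD$.

By Lemma \ref{lem:dual}, $M^\vee\subseteq\cM^\vee_\E$ has a basis of finite elements.
Each of them lies in the kernel of a nonzero element of $\cD$.
Such a kernel has finite dimension over $\bC$, and it is stable under $\theta_1,\ldots,\theta_k$.
Hence there is a nonzero polynomial $q$ over $\bC$ such that the basis lies in
$$
\widetilde P:=\{\mu\in\cM^\vee_\E\,|\,q(\theta_1)\mu=\cdots=q(\theta_k)\mu=0\}.
$$
This is the solution space of a system of finite rank, so it has finite dimension over
the field $\K$ of constants of $\theta_1,\ldots,\theta_k$.
Put $P:=\widetilde P\cap\cM^\vee$.

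We claim that $\widetilde P=\K\otimes_{\bC(z'')}P$.
The ring $\Lambda:=\K\otimes_{\bC(z'')}\bC(z)$ is a localization of
$\K[z_1^{\pm1},\ldots,z_k^{\pm1}]$.
Hence it has no proper nonzero ideal that is stable under $\theta_1,\ldots,\theta_k$.
The ideal $\{a\in\Lambda\,|\,a\widetilde P\subseteq\Lambda\otimes_{\bC(z)}\cM^\vee\}$ is nonzero and stable.
Therefore $\widetilde P\subseteq\K\otimes_{\bC(z'')}\cM^\vee$.
Expanding in a basis of $\K$ over $\bC(z'')$, we obtain the claim.

The space $P$ is stable under all of $\theta_1,\ldots,\theta_r$.
So it spans a submodule $\cW\subseteq\cM^\vee$, and its elements are finite.
By the claim, $M^\vee\subseteq\cW_\E$.
Let $\cM_0$ be the annihilator of $\cW$.
It maps to zero in $M$, and Lemma \ref{lem:dual} applies to $\cM/\cM_0=\cW^\vee$.
\end{proof}

\begin{proposition}
\label{prop:invariants}
Given $r,\delta,m$, there is an $N$ with the following property.
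If $\deg f\leq\delta$ and $\varphi$ is $N$-generic, then $Y^\circ\neq\emptyset$, and
$$
V^{\Pi(Y^\circ)}=V^{\Pi(U)}
$$
for every representation $V$ of $\pi_1(U)$ of dimension at most $m$.
\end{proposition}

\begin{proof}
Let $I_Y(V)\subseteq I_U(V)$ be the sums of the subspaces $(\gamma-1)V$, where $\gamma$ runs over
$\Pi(Y^\circ)$ and $\Pi(U)$ respectively.
Passing to the dual, we have to prove $I_Y(V)=I_U(V)$.
Note that this equality is inherited by the quotients of $V$.

We use induction on $r$, for all $\delta$ and $m$ at once. The case $r=0$ is trivial.
Suppose that the assertion fails for some $r\geq1$, $\delta$, and $m$.
For each $\nu$, take a counterexample in which $\varphi_\nu$ is $\nu$-generic.
Apply Section 4 to this sequence.
The change of coordinates made there keeps the degrees of the $f_\nu$ bounded.
By Lemma \ref{lem:independent}, $Y^\circ\neq\emptyset$ for almost all $\nu$.
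So we have representations $V=V_\nu$ with $I_Y(V)\neq I_U(V)$.
We may assume that their dimension is constant.

Take the bases $\mu_i$ of Lemma \ref{lem:torus}.
By part (1) of that lemma, the regular connections with monodromy $V_\nu$ define a module $\cM$
of type (b).
The quotient $V/I_Y(V)$ is a representation of $\pi_1(Y)$.
Let $\cS$ be its regular connection on $Y$, and let $\psi$ be the horizontal map induced by
$V\to V/I_Y(V)$.
We use the same letters for the corresponding objects over $\F$.

Apply Lemma \ref{lem:curve} to the dual of the Deligne extension of $\cS$.
We obtain a basis $\sigma_j$ of $\cS^\vee$ in which $\partial$ has its matrix over $\K$. Put
$$
g_{ij}:=\langle\sigma_j,\psi(\mu_i)\rangle\in\F.
$$
By Lemma \ref{lem:torus} (2), $g_{ij}$ has no pole on $Y$, and
$h(g_{ij})\leq2\kappa rH+(m+1)e$.
Hence $g_{ij}$ is admissible.
Since $\psi$ is horizontal, the $\E$-span of the $g_{ij}$ is stable under $\partial$.
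By Theorem \ref{thm:finite}, $\sum_{i,j}\cD g_{ij}$ has finite dimension over $\K$.
Hence the elements $\psi(\mu_i)$ are finite.
Now apply Lemma \ref{lem:descent} to $M=\psi(\cM_\E)$.
We obtain $\cM_0\subseteq\cM$ with $\psi(\cM_0)=0$, and a stable $\bC(z'')$-subspace $P$ of
finite dimension that spans $\cM/\cM_0$.

With $\theta_{k+1},\ldots,\theta_r$, the space $P$ is a connection in the variables $z''$.
Let $\cP$ be its pull-back under the projection $\pi:z\mapsto z''$.
The operators $\theta_1,\ldots,\theta_k$ are commuting horizontal endomorphisms of $P$.
So they generate a commutative $\bC$-algebra $R$ of finite dimension.
Make $\cL:=\bC(z)\otimes_\bC R$ a connection by letting $\theta_j$ act on $R$ by
multiplication for $j\leq k$, and by zero for $j>k$.
It has no singularity on $T$.
The rule $a\otimes p\mapsto a(p)$ $(a\in R,\ p\in P)$ defines a horizontal surjection
\begin{equation}
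\label{eqn:surjection}
\cL\otimes\cP\longrightarrow\cM/\cM_0.
\end{equation}

All these data are given by finitely many elements of $\bC(z)$.
Hence they are defined over $\C(z)$ for almost all $\nu$, with bounded ranks and degrees.
Remove further hypersurfaces of bounded degree from $U$, so that they become bundles and maps of
constant rank.
By Lemma \ref{lem:independent}, $Y^\circ$ remains nonempty, and we move the base point into it.
Then $\cM_0$ gives a subrepresentation $V_0\subseteq V$ with $V_0\subseteq I_Y(V)$.
By \eqref{eqn:surjection}, $V/V_0$ is a quotient of $V'\otimes\pi^*V''$.
Here $V'$ is a representation of $\pi_1(T)$, and $V''$ is a representation of bounded dimension
of $\pi_1(U'')$, where $U''\supseteq\pi(U)$ is the complement of a hypersurface of bounded degree
in $(\C^*)^{r-k}$.

The induction hypothesis applies to $V''$ and $\pi\circ\varphi$ for almost all $\nu$.
Since $\Pi(U)$ acts trivially on $V'$ and maps into $\Pi(U'')$, we have
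$$
I_U(V'\otimes\pi^*V'')\subseteq V'\otimes I_{U''}(V'')
=V'\otimes I_Y(V'')=I_Y(V'\otimes\pi^*V'').
$$
Hence $I_Y(V/V_0)=I_U(V/V_0)$.
As $V_0\subseteq I_Y(V)$, it follows that $I_Y(V)=I_U(V)$, which is a contradiction.
\end{proof}

\section{Galois groups along curves}

In this section, we pass from invariant vectors to groups, and we prove the main results.
Modules over algebraic groups are rational and of finite dimension.

\begin{lemma}
\label{lem:group}
For each $m$ there is an $m'$ with the following property.
Let $\Gamma'\subseteq\Gamma\subseteq G\subseteq\GL_m(\C)$ be algebraic groups with
$[G,G]\subseteq\Gamma$. Suppose that
\begin{enumerate}
\item[\rm (1)] every semisimple $G$-module is semisimple over $\Gamma'$,
\item[\rm (2)] $W^{\Gamma'}=W^\Gamma$ for every $G$-module $W$ of dimension at most $m'$.
\end{enumerate}
Then $\Gamma'=\Gamma$.
\end{lemma}

\begin{proof}
By ``bounded'' we mean bounded in terms of $m$.
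We shall apply (2) only to modules of bounded dimension, and this determines $m'$.
We first show:
\begin{enumerate}
\item[$(*)$] In a $G$-module $W$ of bounded dimension, every $\Gamma'$-stable subspace $W_1$
is $\Gamma$-stable.
\end{enumerate}
Put $X=\bigwedge^{\dim W_1}W$, and let $X^{\rm ss}$ be its semisimplification as a $G$-module.
The line $\det W_1\subseteq X$ is a composition factor of $X^{\rm ss}$ over $\Gamma'$.
By (1), it is the image of a $\Gamma'$-map $X^{\rm ss}\to X$.
By (2), this is a $\Gamma$-map, and $(*)$ follows.

Let $R$ be the unipotent radical of $G$.
Put $G_1=G/R$, and let $\Gamma'_1\subseteq\Gamma_1$ be the images of $\Gamma'$ and $\Gamma$.
By (1), $\Gamma'_1$ is reductive.
Let $S=[G_1^\circ,G_1^\circ]$. Then $S\subseteq\Gamma_1$.

First we prove that $\Gamma'$ and $\Gamma$ have the same image in $G_2:=G_1/S$.
There is a finite subgroup $\Phi\subseteq G$ with $G=G^\circ\Phi$ \cite[Lemme 5.11]{BS}.
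By Jordan's theorem, $\Phi$ has a commutative subgroup of bounded index.
The torus $G_2^\circ$ has dimension at most $m$, and the finite subgroups of $\GL_m(\Z)$ have
bounded order.
Hence a further subgroup of bounded index centralizes $G_2^\circ$.
Thus $G_2$ has a commutative subgroup of bounded index, and all irreducible $G_2$-modules have
bounded dimension.
The coordinate ring $\C[G_2]$ is a sum of such modules, so
$\C[G_2]^{\Gamma'}=\C[G_2]^\Gamma$ by (2).
The image of $\Gamma'$ is reductive, so its invariants separate its cosets.
Hence the two images coincide.

Next we prove that $S\subseteq\Gamma'_1$.
Put $\fs=\Lie\,S$.
By $(*)$, every $\Gamma'$-stable subspace of $\fs$ is an ideal.
In particular, $\fs':=\fs\cap\Lie\,\Gamma'_1$ is an ideal.
Let $\fs''$ be the complementary ideal, and let $\Delta$ be the image of $\Gamma'_1$ in
${\rm Aut}(\fs'')$.
Then $\Lie\,\Delta\subseteq\fs''$ is an ideal, too.
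It is commutative, since the derived algebra of $\Lie\,\Gamma'_1$ lies in $\fs'$.
Hence $\Delta$ is finite.
By Jordan's theorem, its irreducible modules have dimension at most a bounded number $j$.
By $(*)$ for $\Sym^j\fs$, the space $\Sym^j\fs''$ is a sum of $S$-modules of dimension at most $j$.
If $\fs''\neq0$, then the $j$-th power of a highest root vector generates an irreducible
$S$-module of dimension at least $2j+1$.
Hence $\fs''=0$.
Together with the first step, this gives $\Gamma'_1=\Gamma_1$.

It remains to prove that $R':=\Gamma'\cap R$ equals $\Gamma\cap R$.
Let $W$ be a $G$-module of bounded dimension.
The group $\Gamma'$ acts on $W^{R'}$ through $\Gamma'_1$, hence semisimply.
By $(*)$, $W^{R'}$ is also a semisimple $\Gamma$-module.
So the normal unipotent subgroup $\Gamma\cap R$ acts trivially on it.
Now $R'$ is defined in the space of matrices by the conditions $(g-1)^m=0$ and
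$\log g\in\Lie\,R'$, which are equations of degree at most $m$.
Let $X$ be the space of polynomials of degree at most $m$, on which $G$ acts by translation.
Let $I\subseteq X$ consist of those vanishing on $R'$.
The stabilizer of $I$ is $R'$.
Being unipotent, $R'$ fixes each vector of the line $\det I$ in $W=\bigwedge^{\dim I}X$.
Then $\Gamma\cap R$ fixes this line as well, and $\Gamma\cap R\subseteq R'$.
\end{proof}

We need Mochizuki's theorem \cite[Theorem 25.30]{Mochizuki}:
the pull-back of a semisimple complex local system under a morphism of smooth connected
quasi-projective varieties is semisimple.

\begin{theorem}
\label{thm:main}
Given $r,\delta,m$, there is an integer $N$ with the following property.
Let $f\in\C[z_1,\ldots,z_r]$ be nonzero of degree at most $\delta$, and let $\varphi:Y\to T$ be an
$N$-generic curve.
Then $\varphi(Y)$ meets $U_f$, and
$$
\Gamma(\rho,\varphi)=\Gamma(\rho)
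$$
for every complex representation $\rho$ of $\pi_1(U_f)$ of dimension at most $m$.
\end{theorem}

\begin{proof}
Take $m'$ from Lemma \ref{lem:group}, and take $N$ from Proposition \ref{prop:invariants} for
$r,\delta,m'$.
Consider $\Gamma(\rho,\varphi)\subseteq\Gamma(\rho)\subseteq G(\rho)$.
Every $G(\rho)$-module is a representation of $\pi_1(U_f)$, so condition (2) of the lemma holds.
By Mochizuki's theorem, a semisimple $G(\rho)$-module is semisimple over $\pi_1(Y^\circ)$.
By Clifford's theorem, it is semisimple over the normal subgroup $\Pi(Y^\circ)$.
This is condition (1).
\end{proof}

For a coset $cT'$ of a subtorus that meets $U$, let $\Gamma(\rho,cT')$ be the Zariski closure of
the image under $\rho$ of the kernel of $\pi_1(cT'\cap U)\to\pi_1(cT')$.

\begin{corollary}
\label{cor:coset}
Let $N$, $f$, and $\rho$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[\rm (1)] Let $T'$ be a subtorus on which no $z^\u$ with $0<|\u|\leq N$ is trivial.
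Then every coset $cT'$ meets $U$, and $\Gamma(\rho,cT')=\Gamma(\rho)$.
\item[\rm (2)] There is a finite set of subtori, depending only on $r,\delta,m$, with the
following property.
Every subtorus $T'$ lies in a member $T''$ such that $\Gamma(\rho,cT')=\Gamma(\rho,cT'')$
whenever $cT'$ meets $U$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)\quad
Take a cocharacter $\w$ of $T'$ with $\w\cdot\u\neq0$ for $0<|\u|\leq N$.
Since $e(\C^*)=2$, the curve $t\mapsto ct^{2N\w}$ is $N$-generic, and it lies in $cT'$.

(2)\quad
If (1) applies, take $T''=T$.
Otherwise $T'$ lies in one of finitely many subtori $T_1$ of codimension one.
The restriction of $f$ to $cT_1$ has bounded degree, and we use induction on $r$.
\end{proof}

For permutation representations, (1) gives the irreducibility over cosets proved in \cite{FMZ}.
For arbitrary curves we obtain the following.

\begin{corollary}
Let $P\in\C[z,y]$, and suppose that $P(z_1^l,\ldots,z_r^l,y)$ is irreducible in $\C(z)[y]$ for
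all $l\geq1$.
There is an $N$, depending only on $r$ and $\deg P$, such that $P(\varphi,y)$ is irreducible over
$\C(Y)$ for every $N$-generic curve $\varphi$.
\end{corollary}

\begin{proof}
Let $f$ be the product of the leading coefficient and the discriminant of $P$ in $y$.
Let $\rho$ be the permutation representation on the roots.
For $l=|G(\rho)/\Gamma(\rho)|$, the monodromy group of $P(z_1^l,\ldots,z_r^l,y)$ is $\Gamma(\rho)$.
Hence $\Gamma(\rho,\varphi)=\Gamma(\rho)$ is transitive.
\end{proof}

We return to $A$-hypergeometric series.
Now $\El$ and $\El_Y$ are formed with the powers and logarithms of $x_1,\ldots,x_n$.

\begin{theorem}
\label{thm:A}
There is an integer $N$, depending only on $A$, with the following property.
Let $\varphi:Y\to(\C^*)^n$ be either
\begin{enumerate}
\item[\rm (1)] a curve satisfying \eqref{eqn:condition}, or
\item[\rm (2)] a curve $x=ct^\w$ with $c\in(\C^*)^n$, $\w\in\Z^n$, and
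$\w\cdot\u\neq0$ for all $\u\in L$ with $0<|\u|\leq N$.
\end{enumerate}
Then, for every $\bbeta\in\C^d$, the curve is not contained in the singular locus of
$M_A(\bbeta)$, and the differential Galois group of $\varphi^*M_A(\bbeta)$ over $\El_Y$ equals that
of $M_A(\bbeta)$ over $\El$.

In particular, the solutions and their partial derivatives have the same transcendence degree
over $\El_Y$ after the substitution $x=\varphi$ as they have over $\El$ before it.
\end{theorem}

\begin{proof}
The lattice $L$ is a direct summand of $\Z^n$.
Hence $(\C^*)^n=T\times(\C^*)^d$, where $r=n-d$ and the coordinates $z_i$ of $T$ are the
monomials given by a basis of $L$.
For all $\bbeta$, the singular locus in the torus lies in the zero set of the principal
$A$-determinant \cite{GZK}.
This determinant is a Laurent monomial times a polynomial $f(z)$.
The rank is at most $m=2^{2d}{\rm vol}(A)$ by \cite[Corollary 4.1.2]{SST}.

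Thus the monodromy is a representation of $\pi_1(U_f)\times\Z^d$.
Let $\rho$ be its restriction to the first factor.
We have $\Pi(U_f\times(\C^*)^d)=\Pi(U_f)\times\{\0\}$, and $\Pi(Y^\circ)$ maps into this group.
Take $N$ large in terms of $r$, $\deg f$, $m$, and the basis of $L$.
In case (1), Theorem \ref{thm:main} applies to $\rho$ and the projection of $\varphi$ to $T$.
In case (2), it applies to the curve $ct^{2N\w}$, which factors through $\varphi$.
In both cases the image of $\Pi(Y^\circ)$ is dense in $\Gamma(\rho)$.
Now use Proposition \ref{prop:Galois} on $(\C^*)^n$.
The transcendence degree is the dimension of the Galois group.
\end{proof}

\begin{example}[Continuation of Example \ref{running1-1}]
Divide the solutions by $x_5^a$, and let $\rho$ be the resulting irreducible representation on
$V=\C^4$.
Near $z=0$ the only singularities are the axes.
All solutions there are polynomials in $\log z_1,\log z_2$ with single-valued coefficients.
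Hence the loops around the axes act unipotently, and $G(\rho)/\Gamma(\rho)$ is a unipotent group.
It acts on the space of $\Gamma(\rho)$-endomorphisms of $V$ of trace zero.
By Schur's lemma it fixes no nonzero vector there, so this space is zero.
Since $V$ is semisimple over $\Gamma(\rho)$, it is irreducible over $\Gamma(\rho)$.

By Corollary \ref{cor:coset}, there is an absolute constant $N$ such that
$$
F(c_1t^p,c_2t^q)
$$
has an irreducible minimal differential equation of order $4$.
This holds for all $a\notin\Z$, all $c_1,c_2\in\C^*$, and all coprime positive integers $p,q$
with $\max\{p,q\}>N$.
So the drop of order seen on the diagonal occurs for only finitely many $(p,q)$.
\end{example}

\begin{example}[Continuation of Example \ref{running2-1}]
The function $z_1$ has degree $p+1$ on $Y_p$, and it is branched only over $0,1,\infty$.
Hence $e(Y_p)=O(p)$.
Every nontrivial monomial has degree at least $p-1$, and yet the group becomes smaller on $Y_p$.
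Therefore, in Theorems \ref{thm:main} and \ref{thm:A}, the bound $Ne(Y)$ cannot be replaced by any
function of $e(Y)$ of less than linear growth.
\end{example}

\begin{remark}
Since we argued with an ultraproduct, the proof gives no explicit value of $N$.
Regularity is used in Proposition \ref{prop:Galois} and in Section 3, and we make no assertion
for nonhomogeneous $A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKU} G. Baldi, B. Klingler, and E. Ullmo,
On the distribution of the Hodge locus, Invent. Math. 235 (2024).

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, and J. Nagloo,
A differential approach to Ax--Schanuel, I, arXiv:2102.03384.

\bibitem{BS} A. Borel and J.-P. Serre,
Th\'eor\`emes de finitude en cohomologie galoisienne, Comment. Math. Helv. 39 (1964).

\bibitem{BM} W. D. Brownawell and D. W. Masser,
Vanishing sums in function fields, Math. Proc. Cambridge Philos. Soc. 100 (1986).

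\bibitem{CZ1} P. Corvaja and U. Zannier,
Finiteness of integral values for the ratio of two linear recurrences, Invent. Math. 149 (2002).

\bibitem{CZ2} P. Corvaja and U. Zannier,
Algebraic hyperbolicity of ramified covers of ${\mathbb G}_m^2$
(and integral points on affine subsets of ${\mathbb P}^2$), J. Differential Geom. 93 (2013).

\bibitem{Deligne} P. Deligne,
\'Equations diff\'erentielles \`a points singuliers r\'eguliers,
Lecture Notes in Math. 163, Springer, 1970.

\bibitem{FMZ} C. Fuchs, V. Mantova, and U. Zannier,
On fewnomials, integral points, and a toric version of Bertini's theorem,
J. Amer. Math. Soc. 31 (2018).

\bibitem{GKZ} I. M. Gel'fand, M. M. Kapranov, and A. V. Zelevinsky,
Generalized Euler integrals and $A$-hypergeometric functions, Adv. Math. 84 (1990).

\bibitem{GZK} I. M. Gel'fand, A. V. Zelevinsky, and M. M. Kapranov,
Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989).

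\bibitem{GNSW} J. Guo, K. D. Nguyen, C.-L. Sun, and J. T.-Y. Wang,
Vojta's abc conjecture for algebraic tori and applications over function fields, arXiv:2106.15881.

\bibitem{Hotta} R. Hotta, Equivariant $D$-modules, arXiv:math/9805021.

\bibitem{HL} D. Huybrechts and M. Lehn,
The geometry of moduli spaces of sheaves, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{Mochizuki} T. Mochizuki,
Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules, II,
Mem. Amer. Math. Soc. 185 (2007), no. 870.

\bibitem{Nakano} R. Nakano,
The obstruction to intrinsic perturbation for $A$-hypergeometric series, arXiv:2608.18006.

\bibitem{Log2} G. Okuyama and M. Saito,
Logarithmic $A$-hypergeometric series II, Beitr. Algebra Geom. 64 (2023).

\bibitem{Log3} G. Okuyama and M. Saito,
Logarithmic $A$-hypergeometric series III, arXiv:2504.02501.

\bibitem{Log} M. Saito,
Logarithmic $A$-hypergeometric series, Internat. J. Math. 31 (2020).

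\bibitem{SST} M. Saito, B. Sturmfels, and N. Takayama,
Gr\"obner deformations of hypergeometric differential equations, Springer, 2000.

\bibitem{SW} M. Schulze and U. Walther,
Resonance equals reducibility for $A$-hypergeometric systems, Algebra Number Theory 6 (2012).

\bibitem{Steinmetz} N. Steinmetz,
Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes, J. Reine Angew. Math. 368 (1986).

\bibitem{Voloch} J. F. Voloch,
Diagonal equations over function fields, Bol. Soc. Brasil. Mat. 16 (1985).

\bibitem{Zannier} U. Zannier,
Hilbert irreducibility above algebraic groups, Duke Math. J. 153 (2010).

\end{thebibliography}

\end{document}
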